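\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}

\title{The bi-pruning correspondence by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Double Hurwitz numbers count covers of the sphere with two prescribed ramification profiles and simple branching elsewhere. Hahn's bi-pruning correspondence recovers them from the covers whose Hurwitz galaxy has no loop face. We give a short proof of this correspondence. A single inclusion--exclusion over loop faces writes the bi-pruned numbers as an explicit alternating sum of double Hurwitz numbers, and the correspondence inverts this sum because an $n$-fold finite difference kills polynomials of degree less than $n$. The formula printed in arXiv:1810.03565 needs two corrections of normalisation. We show by examples that both are necessary, and we prove the corrected formula for all genera and all profiles.
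\end{abstract}

\maketitle

\section{Introduction}
The enumeration of branched covers of the sphere goes back to Hurwitz \cite{Hur91}. Such covers can be drawn as graphs on surfaces, and one may try to reduce their enumeration to that of graphs without inessential parts. This note concerns one such reduction.

\textbf{Single and double Hurwitz numbers.} Prescribing the ramification over one point, and asking all other branch points to be simple, leads to single Hurwitz numbers, which the ELSV formula identifies with Hodge integrals \cite{ELSV01}. Prescribing it over two points leads to double Hurwitz numbers \cite{Oko00}, which are piecewise polynomial in the two profiles \cite{GJV05}.

\textbf{Pruned Hurwitz numbers.} Do and Norbury \cite{DN18} showed that single Hurwitz numbers are determined by the count of branching graphs without leaves. As noted in \cite{FHK23}, the underlying ideas already occur in \cite{Zvo04,Irv09}. Hahn \cite{Hah17} extended the result to double Hurwitz numbers; see also \cite{DK18}. The proofs in \cite{DN18,Hah17} strip leaves until none remain and then count the forests that can be grafted back.

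\textbf{Bi-pruned Hurwitz numbers.} In \cite{Hah18}, Hahn prunes over $0$ and $\infty$ at once, by removing loop faces of both colours from Hurwitz galaxies. The main result there, \cite[Theorem 3.14]{Hah18}, expresses double Hurwitz numbers through the numbers of galaxies without loop faces. Its proof, the only one we know of, iterates the removal down to a core which must not depend on the order of removal. It then rebuilds the galaxy generation by generation, encodes the choices by one forest per face, and enumerates these forests by degree sequence. Galaxies with empty core are handled separately.

The proof given here removes loop faces only once, and uses no core and no formula for the number of forests. It consists of an inclusion--exclusion (Proposition~\ref{prop:inverse}) and a cancellation (Lemma~\ref{lem:cancel}). The first of these is also an explicit inverse of the correspondence, whereas \cite{Hah18} deduces the existence of an inverse from triangularity.

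The formula of \cite[Theorem 3.14]{Hah18} is not correct exactly as printed: the bi-pruned galaxies must be weighted by their automorphisms, and the genus zero term must be divided by $\mu_1$. Example~\ref{ex:counter} shows that neither change can be omitted. Theorem~\ref{thm:main} is the corrected statement, and it coincides term by term with the printed one in every case where the latter is true. All references to \cite{Hah18} are to the arXiv text of October 2018; we have not compared it with the journal version.

\subsection{Structure of the paper}
Section~\ref{sec:pre} fixes the notation for covers and galaxies, and Section~\ref{sec:main} states the correspondence. Section~\ref{sec:struc} contains two observations: the right-hand side of the correspondence is a sum over weighted forests, and bi-pruned numbers are alternating sums of double Hurwitz numbers. Section~\ref{sec:proof} combines them.

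\subsection{Acknowledgements}
The correspondence, its ingredients, and the operation of erasing or inserting a loop face are due to Hahn \cite{Hah18}, building on \cite{DN18}. Inclusion--exclusion over leaves followed by a vanishing finite difference is a classical way of proving Cayley's formula for labelled trees; see Moon \cite{Moo70}. Our argument adapts that device to galaxies.

\section{Preliminaries}\label{sec:pre}
We write $[m]=\{1,\dots,m\}$. Fix a genus $g\ge0$. Let $\mu,\nu$ be ordered partitions of the same positive integer and put $b=2g-2+\ell(\mu)+\ell(\nu)$.

\begin{definition}
The \emph{double Hurwitz number} $h_g(\mu,\nu)$ counts connected genus $g$ covers of $\mathbb P^1$ with profile $\mu$ over $0$, profile $\nu$ over $\infty$, simple branching over the $b$-th roots of unity and no other branching. The preimages of $0$ and $\infty$ are labelled by the indices of the parts, and each isomorphism class has weight $1/|\Aut|$.
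\end{definition}

It is convenient to treat $\mu$ and $\nu$ together. A \emph{type} is a family $\bd=(d_v)_{v\in V}$ of positive integers, indexed by a finite non-empty set $V$ of white and black elements, such that the white entries and the black entries have the same sum. Thus $(\mu,\nu)$ is a type with $V=[\ell(\mu)]\sqcup[\ell(\nu)]$, the parts of $\mu$ being white. We write $b(\bd)=2g-2+|V|$, and $d(B)=\sum_{v\in B}d_v$ for $B\subset V$.

\begin{definition}\label{def:galaxy}
Let $b=b(\bd)\ge1$. A \emph{Hurwitz galaxy} of type $\bd$ is a connected graph on a closed oriented surface of genus $g$ with the following properties.
\begin{enumerate}[(i)]
\item The faces are open discs, indexed by $V$, and every edge separates a white face from a black one.
\item The vertices carry labels in $[b]$. Along an edge traversed with its white face on the left, the label increases by $1$ modulo $b$.
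\item The face $v$ has $d_v$ corners with each label. We call $d_v$ its \emph{perimeter}.
\item For each label, exactly one vertex with that label is $4$-valent, and the others are $2$-valent. We call the $4$-valent vertices \emph{nodes}.
\end{enumerate}
Isomorphisms are isomorphisms of oriented maps that preserve all indices and labels.
\end{definition}

Taking the preimage of the unit circle turns a cover into a galaxy. This standard dictionary is the only result we quote in the proof.

\begin{theorem}[{\cite{OP09,Joh12}; see also \cite[Section 2]{Hah17}}]
If $b(\bd)\ge1$, then $h_g(\bd)=\sum_G 1/|\Aut(G)|$, where $G$ runs over the isomorphism classes of Hurwitz galaxies of type $\bd$.
\end{theorem}

The types with $b\le1$ have $g=0$ and $|V|\le3$. For $b=0$ the only cover is $z\mapsto z^a$. For $b=1$ the only galaxy is a figure eight on the sphere, which has no non-trivial automorphism. Hence
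\begin{equation}\label{eq:base}
h_0((a),(a))=\frac1a,\qquad h_0((s+t),(s,t))=h_0((s,t),(s+t))=1.
\end{equation}

\section{The bi-pruning correspondence}\label{sec:main}
The three definitions of this section are those of \cite[Section 3]{Hah18}, written for both colours at once.

\begin{definition}
A \emph{loop face} is a face adjacent to at most one node. A galaxy is \emph{bi-pruned} if it has no loop face. The \emph{bi-pruned double Hurwitz number} $Ph_g(\bd)$ is the sum of $1/|\Aut(G)|$ over the bi-pruned galaxies of type $\bd$, and $\widehat{Ph}_g(\bd)$ is their unweighted number. Both are zero when $b(\bd)\le1$.
\end{definition}

For non-empty $I\subset[\ell(\mu)]$ and $J\subset[\ell(\nu)]$, we write $(\mu',\nu')\preceq_{I,J}(\mu,\nu)$ if $(\mu',\nu')$ is a type indexed by $I\sqcup J$ whose entries are at most the corresponding entries of $(\mu,\nu)$.

\begin{definition}
A \emph{gluing step} $(f,v,s)$ changes a type as follows: it adds a new index $f$ with entry $s\ge1$, and it increases by $s$ the entry of an existing index $v$ of the opposite colour. A \emph{gluing sequence} is a possibly empty succession of such steps. Two sequences are equivalent if they consist of the same steps. We denote by $\mathcal S_{I,J}((\mu',\nu'),(\mu,\nu))$ the set of classes of sequences leading from $(\mu',\nu')\preceq_{I,J}(\mu,\nu)$ to $(\mu,\nu)$.
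\end{definition}

\begin{definition}
Let $S$ be such a class and $v\in V$. Let $s_v$ be the entry of $v$ when it first appears; for $v\in I\sqcup J$ this is its entry in $(\mu',\nu')$. Let $C_v$ be the set of those $f$ for which $S$ contains a step $(f,v,s)$, and let $n_v=|C_v|$. Put $\mult_S(v)=1$ if $n_v=0$, and otherwise
\begin{equation}\label{eq:multv}
\mult_S(v)=\sum_{\substack{\underline a\in\mathbb Z_{\ge0}^{[s_v]\sqcup C_v}\\|\underline a|=n_v}}\ \sum_{k\in[s_v]}\binom{n_v-1}{\underline a-\underline e_k}\prod_{f\in C_v}s_f^{a_f}.
\end{equation}
Here $\underline e_k$ is the $k$-th unit vector, and a multinomial coefficient with a negative entry is zero. With $b'=b(\mu',\nu')$, so that $b-b'=|I^c|+|J^c|$, the \emph{multiplicity} of $S$ is
\[
\mult_{I,J}(S)=\binom{b}{b'}\,(b-b')!\,\prod_{v\in V}\mult_S(v).
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every $g\ge0$ and all ordered partitions $\mu,\nu$ of the same positive integer,
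\begin{equation}\label{eq:main}
\begin{aligned}
h_g(\mu,\nu)={}&\sum_{I,J}\ \sum_{(\mu',\nu')\preceq_{I,J}(\mu,\nu)}Ph_g(\mu',\nu')\sum_{S\in\mathcal S_{I,J}((\mu',\nu'),(\mu,\nu))}\mult_{I,J}(S)\\
&+\frac{\delta_{g,0}}{\mu_1}\sum_{j\in[\ell(\nu)]}\ \sum_{a=1}^{\min(\mu_1,\nu_j)}\ \sum_{S\in\mathcal S_{\{1\},\{j\}}(((a),(a)),(\mu,\nu))}\mult_{\{1\},\{j\}}(S).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The formula in \cite[Theorem 3.14]{Hah18} is stated for $\ell(\mu)+\ell(\nu)\ne2$. It has $\widehat{Ph}_g$ in place of $Ph_g$, and it lacks the factor $1/\mu_1$. Every term of \eqref{eq:main} is at most the corresponding printed term. So by Theorem~\ref{thm:main}, the printed formula is true precisely when it agrees with \eqref{eq:main} term by term.
\end{remark}

\begin{example}\label{ex:counter}
Both changes are needed.
\begin{enumerate}
\item Let $g=0$, $\mu=(2)$ and $\nu=(1,1)$, so that $h_0(\mu,\nu)=1$. The first line of \eqref{eq:main} vanishes. In the second, each of $j=1,2$ gives one class of multiplicity $1$. Without the factor $1/\mu_1$ the result would be $2$.
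\item Let $g=1$, $\mu=(3)$ and $\nu=(2,1)$. Fix the monodromy over $\infty$ to be $\sigma=(1\,2)(3)$, whose centraliser in $S_3$ has order $2$. Of the $27$ triples of transpositions, $18$ multiply with $\sigma$ to a $3$-cycle, so $h_1(\mu,\nu)=9$. Only the face of perimeter $1$ can be a loop face. It is one when exactly one of the transpositions moves $3$, which happens for $6$ triples. Hence $Ph_1(\mu,\nu)=\widehat{Ph}_1(\mu,\nu)=6$.

The only other contribution to \eqref{eq:main} comes from $(\mu',\nu')=((2),(2))$, with multiplicity $\binom32\cdot2=6$. There is one cover of this type, an elliptic double cover with two automorphisms. Thus \eqref{eq:main} reads $9=6+\frac12\cdot6$, while $\widehat{Ph}_1$ would give $12$.
\end{enumerate}
\end{example}

\section{Structural observations}\label{sec:struc}
From now on we use the normalisations
\[
H(\bd)=\frac{h_g(\bd)}{b(\bd)!},\qquad P(\bd)=\frac{Ph_g(\bd)}{b(\bd)!}.
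\]
Our first observation only rewrites the right-hand side of \eqref{eq:main}.

\begin{definition}
A \emph{forest of type} $\bd$ is a forest $F$ on the vertex set $V$ whose edges join white to black, possibly with \emph{legs} (half-edges) attached to vertices. Edges and legs carry positive integer weights $s_e$, and the weights at $v$ add up to $d_v$. We require $F$ to be either
\begin{itemize}
\item \emph{rooted}: each component has exactly one leg; or
\item \emph{unrooted}: $F$ is connected and has no leg.
\end{itemize}
If $F$ is rooted, its leg weights form a type $\rho(F)$, since each edge contributes equally to both colours, and we put $c(F)=P(\rho(F))$. If $F$ is unrooted, we put $c(F)=\delta_{g,0}$. Finally, let
\[
w(F)=\prod_e s_e\prod_{v\in V}d_v^{\,\val(v)-2},\qquad \Phi(\bd)=\sum_{F\text{ of type }\bd}c(F)\,w(F),
\]
where $e$ runs over edges and legs, and $\val(v)$ counts both.
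\end{definition}

\begin{proposition}\label{prop:forest}
The right-hand side of \eqref{eq:main} equals $b!\,\Phi(\mu,\nu)$.
\end{proposition}

\begin{proof}
Given a class $S$, draw an edge $fv$ of weight $s$ for each step $(f,v,s)$, and a leg of weight $s_v$ at each $v\in I\sqcup J$. This is a bijection onto the rooted forests $F$ with $\rho(F)=(\mu',\nu')$. Its inverse lists the edges by increasing distance from the legs.

By the multinomial theorem, each $k$ contributes $(s_v+\sum_{f\in C_v}s_f)^{n_v-1}=d_v^{\,n_v-1}$ to \eqref{eq:multv}. Hence $\mult_S(v)=s_vd_v^{\,\val(v)-2}$, and this also holds when $n_v=0$. As $v$ varies, $s_v$ runs over the weights of all edges and legs, so
\[
\mult_{I,J}(S)=\frac{b!}{b'!}\,w(F).
\]
The first line of \eqref{eq:main} is therefore the rooted part of $b!\,\Phi$.

In the second line $b'=0$, and $F$ has two legs of equal weight, one of them at the white vertex $1$. Joining them gives an unrooted forest $T$ with a chosen edge $e$ at that vertex. Each pair $(T,e)$ occurs once, and $w(F)=s_e\,w(T)$. The weights $s_e$ at the white vertex $1$ add up to $\mu_1$, so the second line is the unrooted part of $b!\,\Phi$.
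\end{proof}

Our second observation computes $P$ from $H$.

\begin{definition}
A \emph{deletion} of $\bd$ is a subset $A\subset V$ together with a colour-reversing map $p\colon A\to V\setminus A$ such that
\[
d^p_v\coloneqq d_v-d(p^{-1}(v))>0\qquad\text{for all }v\in V\setminus A.
\]
These numbers form a type $\bd^p$ with $b(\bd^p)=b(\bd)-|A|$. For a function $X$ on types, put
\[
(LX)(\bd)=\sum_{(A,p)}(-1)^{|A|}\,X(\bd^p)\prod_{f\in A}d^p_{p(f)},
\]
where the sum is over all deletions of $\bd$, including the empty one.
\end{definition}

\begin{proposition}\label{prop:inverse}
If $b(\bd)\ge2$, then $P(\bd)=(LH)(\bd)$.
\end{proposition}

\begin{proof}
For $A\subset V$, let $N(A)$ be the number of galaxies of type $\bd$ in which every face in $A$ is a loop face, weighted by $1/|\Aut|$. By inclusion--exclusion, $Ph_g(\bd)=\sum_A(-1)^{|A|}N(A)$. It suffices to show that
\begin{equation}\label{eq:N}
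N(A)=\frac{b!}{(b-|A|)!}\sum_p h_g(\bd^p)\prod_{f\in A}d^p_{p(f)},
\end{equation}
where $p$ runs over the maps for which $(A,p)$ is a deletion.

Let $G$ be counted by $N(A)$. Two opposite corners at a node $x$ cannot both belong to loop faces, equal or not. Otherwise all four edges at $x$ would lead back to $x$ without meeting another node, and by connectedness $b$ would be $1$. Now let $f\in A$. Again by connectedness, $f$ meets a node $x_f$. It has only one corner there, since corners of the same colour are opposite. So the boundary of $f$ is a loop whose other vertices are $2$-valent. The face $p(f)$ across this loop fills the two neighbouring corners at $x_f$, which are opposite. Thus neither $p(f)$ nor the face in the fourth corner is a loop face. In particular $p(f)\notin A$, and the nodes $x_f$ are distinct. Their labels define an injection $\kappa\colon A\to[b]$.

For each $f\in A$, erase the boundary of $f$ except for $x_f$. This merges the disc $f$ into the disc $p(f)$, lowers the perimeter of $p(f)$ by $d_f$, and leaves a marked corner of $p(f)$ at the now $2$-valent vertex $x_f$. The resulting graph $G'$ satisfies Definition~\ref{def:galaxy} with label set $[b]$ and perimeters $d^p_v>0$, except that no node has its label in $\kappa(A)$.

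Conversely, take any $p$ and $\kappa$, any such $G'$, and for each $f\in A$ a corner of $p(f)$ labelled $\kappa(f)$. These corners lie at distinct $2$-valent vertices. In the corner of $f$ draw a loop with $b\,d_f$ edges, continue the cyclic labelling of the boundary of $p(f)$ along it, and call its interior $f$. This gives a galaxy counted by $N(A)$. The two constructions are mutually inverse, and isomorphisms of galaxies correspond to isomorphisms of the graphs $G'$ that respect the marked corners.

There are $b!/(b-|A|)!$ injections $\kappa$. Fix $p$ and $\kappa$. Suppressing the vertices labelled by $\kappa(A)$ and renumbering the remaining labels in order identifies the graphs $G'$ with the galaxies of type $\bd^p$, automorphisms included. So their weighted number is $h_g(\bd^p)$. This remains true if $|A|=b$: then $\bd^p=((a),(a))$, and $G'$ is a circle on the sphere with $a$ automorphisms, in agreement with \eqref{eq:base}. Each $G'$ has $\prod_f d^p_{p(f)}$ choices of marked corners. The orbit--stabiliser formula for the action of $\Aut(G')$ on these choices gives \eqref{eq:N}.
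\end{proof}

\begin{example}
Let $g=0$, $\mu=(2,1)$ and $\nu=(1,1,1)$. There are three non-empty deletions, each sending one black index to the white index $1$. From $h_0(\mu,\nu)=24$ and $h_0((1,1),(1,1))=2$ we get $Ph_0(\mu,\nu)=24-3\cdot\frac{3!}{2!}\cdot2=6$, as in \cite[Example 3.5]{Hah18}.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By Proposition~\ref{prop:forest}, we have to prove that $H=\Phi$. We show that $\Phi$ satisfies the equation of Proposition~\ref{prop:inverse}, and then that this equation and the values \eqref{eq:base} leave only one solution.

\subsection{Leaves and finite differences}
The operator $q(x)\mapsto q(x)-q(x-t)$ lowers the degree of a polynomial. Applying it once for each element of $\Lambda\subset V$ gives
\begin{equation}\label{eq:diff}
\sum_{B\subset\Lambda}(-1)^{|B|}\bigl(x-d(B)\bigr)^m=0\qquad\text{for }0\le m<|\Lambda|.
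\end{equation}

\begin{lemma}\label{lem:cancel}
If $b(\bd)\ge2$, then $(L\Phi)(\bd)=P(\bd)$.
\end{lemma}

\begin{proof}
A \emph{leaf} of a forest is a vertex with one edge and no leg. Let $\Lambda_v$ be the set of leaves adjacent to $v$. We discard all forests with $c=0$. An unrooted forest of type $\bd$ then has $g=0$ and $b+2\ge4$ vertices. Hence no two leaves of a forest of type $\bd$ are adjacent.

The terms of $(L\Phi)(\bd)$ are indexed by a deletion $(A,p)$ and a forest $F'$ of type $\bd^p$. Join each $f\in A$ to $p(f)$ by an edge of weight $d_f$. We obtain a forest $F$ of type $\bd$ with a set $A$ of leaves, and $c(F)=c(F')$. The factor $\prod_f d^p_{p(f)}$ raises the exponent of $d^p_v$ in $w(F')$ from $\val_{F'}(v)-2$ to $\val_F(v)-2$. A leaf $f\notin A$ of $F$ contributes $d_f^{-1}$, which cancels the weight of its edge. So the term equals
\begin{equation}\label{eq:term}
c(F)\,u(F)\prod_{v\text{ not a leaf of }F}(-1)^{|A\cap\Lambda_v|}\bigl(d_v-d(A\cap\Lambda_v)\bigr)^{\val_F(v)-2},
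\end{equation}
where $u(F)$ is the product of the weights of all legs and of all edges not ending in a leaf.

Every pair $(F,A)$, with $A$ a set of leaves of $F$, arises exactly once, unless removing $A$ leaves some vertex $v$ with neither an edge nor a leg. In that case $F$ is an unrooted star with centre $v$ and $A=\Lambda_v$. Then $d(A)=d_v$ and $\val(v)\ge3$, so \eqref{eq:term} is zero and we may include this pair as well. The sum over $A$ now factorises:
\begin{equation}\label{eq:factor}
(L\Phi)(\bd)=\sum_F c(F)\,u(F)\prod_{v\text{ not a leaf}}\ \sum_{B\subset\Lambda_v}(-1)^{|B|}\bigl(d_v-d(B)\bigr)^{\val(v)-2}.
\end{equation}

Suppose that $F$ has an edge, and remove all leaves from the component containing it. What remains is a non-empty tree with at most one leg, so it has a vertex $v$ of valence at most $1$. In $F$, this vertex meets an edge and is not a leaf. Hence $\val(v)\ge2$ and $|\Lambda_v|\ge\val(v)-1$, and the factor of $v$ in \eqref{eq:factor} vanishes by \eqref{eq:diff}.

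Only the forest without edges survives. It has a leg of weight $d_v$ at every vertex $v$, and it contributes $P(\bd)\prod_v d_v\prod_v d_v^{-1}=P(\bd)$.
\end{proof}

\subsection{From cancellation to the correspondence}
We prove $H(\bd)=\Phi(\bd)$ by induction on $|V|$.

If $b(\bd)\le1$, then $g=0$, and every rooted forest has $c(F)=0$. There is exactly one unrooted forest. For $b=0$ it is an edge of weight $a$, with $w=a\cdot a^{-2}=1/a$. For $b=1$ it is a path with two edges of weights $s$ and $t$, with $w=st\cdot s^{-1}t^{-1}=1$. These are the values \eqref{eq:base}.

If $b(\bd)\ge2$, then Proposition~\ref{prop:inverse} and Lemma~\ref{lem:cancel} give $(L(H-\Phi))(\bd)=0$. The empty deletion contributes $H(\bd)-\Phi(\bd)$ to this sum. Every other deletion yields a type with fewer indices and contributes zero by induction. Hence $H(\bd)=\Phi(\bd)$, and Theorem~\ref{thm:main} is proved.\qed

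\begin{example}
Let $g=0$, $\mu=(x,y)$ and $\nu=(z,t)$ with $z<x,y<t$. A rooted forest with an edge has at most three legs, so it has $c(F)=0$. Naming vertices by their entries, the unrooted forests are the paths $z,x,t,y$ and $z,y,t,x$, with $w=x-z$ and $w=y-z$. The theorem gives
\[
h_0(\mu,\nu)=Ph_0(\mu,\nu)+2(x+y-2z)=Ph_0(\mu,\nu)+2(t-z),
\]
in agreement with the values $2t$ and $2z$ in \cite[Example 4.2]{Hah18}. In \eqref{eq:factor}, the first path is cancelled by the factor $x^0-(x-z)^0$ at its vertex $x$.
\end{example}

\end{document}
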